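\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Mod}{\mathrm{Mod}}

\title[Arrangements that are moduli spaces of curves]{The Hyperplane Arrangements that are Moduli Spaces of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complex hyperplane arrangements of dimension at least three whose complement is an unramified cover of a moduli space of pointed curves. They are the $r$-braid arrangements and two exceptional arrangements in $\PP^3$, those of the reflection groups $D_4$ and $G_{32}$. In each case, the minimal wonderful compactification is the Deligne--Mumford compactification of the cover. In particular, in dimension at least four, the spaces $\overline{\M}^r_n$ of Blankers, Clader, Halacheva, Liu, and Ross, together with $\overline{\M}_{0,n+2}$, are the only wonderful compactifications that arise in this way.
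\end{abstract}

\maketitle

\section{Introduction}

The complement $U$ of a hyperplane arrangement in $\PP^{n-1}$ has a distinguished normal crossings compactification, the minimal wonderful compactification of De Concini and Procesi \cite{DCP}. Its boundary strata are products of smaller wonderful compactifications, so it looks much like a moduli space of stable curves.

For the braid arrangement it is one, namely $\overline{\M}_{0,n+2}$ \cite{Kapranov,DCP}. Blankers, Clader, Halacheva, Liu, and Ross \cite{BCHLR} extended this to the {\bf $r$-braid arrangement} $\A^r_n$, given by
\[
x_1\cdots x_n\prod_{i<j}(x_i^r-x_j^r)=0,
\]
which is the braid arrangement when $r=1$. They showed that its minimal wonderful compactification $\overline{\M}^r_n$ parametrizes stable rational curves with an automorphism of order $r$. Our goal is to decide which other arrangements have an interpretation of this kind.

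There are many candidates. One could use curves of any genus, with an action of any finite group, a level structure, or a branched cover with distinct branch points. All of these moduli spaces are quotients of Teichm\"uller spaces. We therefore call an arrangement {\bf Teichm\"uller} if the universal cover of its complement is biholomorphic to the Teichm\"uller space of $p$-pointed genus-$g$ curves for some $g$ and $p$. The answer is as follows.

\begin{theorem}\label{thm:main}
Let $n\geq 4$. A hyperplane arrangement in $\PP^{n-1}$ is Teichm\"uller if and only if it is projectively equivalent to one of the following:
\begin{enumerate}
\item the $r$-braid arrangement $\A^r_n$, for some $r\geq 1$;
\item the arrangement of the $12$ mirrors of the Weyl group of type $D_4$ in $\PP^3$;
\item the arrangement of the $40$ mirrors of the Shephard--Todd group $G_{32}$ in $\PP^3$.
\end{enumerate}
The complement is then a finite \'etale cover of $\M_{0,n+2}$, $\M_{1,3}$, or $[\M_{0,6}/S_5]$, respectively, and the minimal wonderful compactification is the normalization of the moduli space of stable curves in this cover.
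\end{theorem}

No symmetry of the arrangement is assumed. From dimension four on, the conclusion also holds for coarse moduli spaces.

\begin{corollary}\label{cor:coarse}
Let $n\geq 5$. If the complement of an arrangement in $\PP^{n-1}$ is isomorphic to the quotient of a Teichm\"uller space by a finite-index subgroup of the mapping class group, then the arrangement is projectively equivalent to some $\A^r_n$.
\end{corollary}

\begin{remark}
The three constructions in Theorem~\ref{thm:main} are known; what is new is that there are no others. The complement of $G_{32}$ is classically the moduli space of genus-two curves with a Weierstrass point and a level-three structure (see \cite{CCR}). The closest earlier results that we know concern finite Coxeter groups: Cumplido and Paris \cite{CP} determined which Artin groups of spherical type are commensurable with braid groups, and Soroko \cite{Soroko} used the link between $D_4$ and the three-punctured torus to study the same question for $D_4$. Our use of log canonical models follows Hacking, Keel, and Tevelev \cite{HKT}, and our weighted counts of hyperplanes are in the spirit of \cite{BHH}.
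\end{remark}

\begin{remark}
We do not settle the case $n=3$. Besides $\A^r_3$, the arrangements $G_{25}$ and $G_{26}$ and the non-Fano arrangement are Teichm\"uller, since they occur as boundary strata in (2) and (3). We do not know whether there are others. The theorem also does not concern moduli spaces in which marked points may collide, as in \cite{CDLR}, or strata of differentials, as in \cite{LM}.
\end{remark}

The proof has three steps. We first show that the wonderful compactification of a Teichm\"uller arrangement must be the Deligne--Mumford compactification, and we use weights in cohomology to reduce to covers of $\M_{0,p}$ and $\M_{1,3}$. Next, we match the product structures on the two boundaries. This turns ramification indices into combinatorial data of the arrangement, and it settles the genus-one case. In genus zero, a double count and the Hodge index theorem show that one marked point never collides with another along any hyperplane. The ramification indices along the hyperplanes are then either all even or all equal to three, and these two cases give $\A^r_n$ and $G_{32}$.

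\section{Wonderful compactifications and covers of moduli space}

This section collects the known facts that we use. We work over $\C$, with rational coefficients in cohomology, and we fix $n\geq4$.

\subsection{The minimal wonderful compactification}

Let $\A$ be an arrangement in $\PP(V)$ with complement $U$. We call $\A$ {\bf reducible} if $V=V_1\oplus V_2$, with both summands nonzero, and each hyperplane contains $\PP(V_1)$ or $\PP(V_2)$. A {\bf flat} is a nonempty intersection $F=\PP(W)$ of one or more hyperplanes. The hyperplanes containing $F$ give the {\bf localization} $\A_F$ in $\PP(V/W)$, and the others cut out the {\bf restriction} $\A^F$ in $F$. Their complements are denoted $U_F$ and $U^F$. The flat $F$ is {\bf irreducible} if $\A_F$ is. Thus a flat of codimension two is irreducible exactly when it lies on at least three hyperplanes. We say that two hyperplanes are {\bf transverse} if no third one contains their intersection.

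For irreducible $\A$, the minimal wonderful compactification $Y$ is obtained by blowing up the irreducible flats in order of increasing dimension. We need the following properties \cite{DCP,OT}.

\begin{itemize}
\item[(W1)] The boundary $D=Y\setminus U$ has simple normal crossings, with one component $D_F$ for each irreducible flat. One has $D_F=Y_F\times Y^F$, where the factors are wonderful compactifications of $U_F$ and $U^F$. If another component $D_{F'}$ meets $D_F$, the intersection is pulled back from $Y_F$ when $F'\supset F$, and from $Y^F$ otherwise. If $F$ has codimension at least two, then $-D_F$ restricts on $Y_F\times\{\mathrm{pt}\}$ to the pullback of $\mathcal O(1)$.

\item[(W2)] For any wonderful compactification of an irreducible arrangement, the bundle $\Omega^1_Y(\log D)$ is globally generated. Its top Chern number $|\chi(U)|$ is positive \cite{Crapo}. Since $c_1^m\geq c_m$ for a globally generated bundle on a projective $m$-fold, $K_Y+D$ is base-point-free and big.

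\item[(W3)] The group $H^k(U)$ is pure of weight $2k$, the Picard group of $U$ is trivial, and $\pi_1(U)$ is generated by meridians of the hyperplanes.
\end{itemize}

\subsection{Covers of moduli space}

Let $T=T_{g,p}$ be a Teichm\"uller space of dimension $3g-3+p=n-1$. Since $T_{2,0}\cong T_{0,6}$, we exclude $(g,p)=(2,0)$. Let $\Mod$ be the mapping class group, in which punctures may be permuted. Write $M=T/\Mod$ and $\Mbar=\Mbar_{g,p}/S_p$ for the coarse moduli spaces. For a torsion-free subgroup $\Gamma\subset\Mod$ of finite index, let $M_\Gamma=T/\Gamma$, and let $\Mbar_\Gamma$ be the normalization of $\Mbar$ in $M_\Gamma$. General references are \cite{ACG,HV}.

\begin{itemize}
\item[(M1)] The space $T$ is a bounded domain, and its group of biholomorphisms is $\Mod$ \cite{EK}.

\item[(M2)] The variety $\Mbar_\Gamma$ has quotient singularities, and it forms a log canonical pair with its reduced boundary. Its log canonical class is the pullback of the ample class $13\lambda-\delta+\psi$.

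\item[(M3)] Boundary components of $\Mbar_\Gamma$ correspond to $\Gamma$-orbits of essential simple closed curves $\gamma$. Their meridians are the elements $\tau_\gamma^{e}$. Here $\tau_\gamma\in\Mod$ is the root of the Dehn twist given by a loop around the boundary of $\Mbar$, and $e$ is the ramification index of $\Mbar_\Gamma\to\Mbar$ along the component. In genus zero, $\tau_\gamma$ is the half twist if $\gamma$ surrounds exactly two punctures, and is the Dehn twist otherwise.

\item[(M4)] Two nontrivial normal subgroups of $\Gamma$ cannot commute elementwise, because each contains independent pseudo-Anosov elements \cite{Ivanov}. The same holds in finite-index subgroups of $\pi_1(M_{0,k})$ for every $k\geq4$.
\end{itemize}

\begin{lemma}\label{lem:algebraic}
If $\A$ is Teichm\"uller, then $U$ is isomorphic as a variety to $M_\Gamma$ for some torsion-free $\Gamma\subset\Mod$ of finite index.
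\end{lemma}

\begin{proof}
By (M1), $U=T/\Gamma$ for a subgroup $\Gamma\subset\Mod$ acting freely, and hence torsion-free. Choose $\Gamma_1$ so that $M_{\Gamma_1}$ carries a family of Galois covers of genus at least two, branched at all marked points and equipped with a level structure. The Jacobians of these covers define a quasi-finite morphism to a Siegel modular variety. By Borel's theorem and \cite[Theorems 1.3 and 1.4]{JK}, every holomorphic map from a variety to $M_{\Gamma_1}$ is algebraic, and this property passes in both directions along finite \'etale maps. Thus the covering $T/(\Gamma\cap\Gamma_1)\to M_{\Gamma_1}$, whose source is a finite cover of $U$, is algebraic and has finite degree. So $\Gamma$ has finite index, and the biholomorphism $U\to M_\Gamma$ is algebraic.
\end{proof}

The next example proves the ``if'' direction of Theorem~\ref{thm:main}.

\begin{example}\label{ex:three}
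(1) For $\A^r_n$, the map $[x]\mapsto(0,x_1^r,\dots,x_n^r,\infty)$ is a finite \'etale cover $U\to M_{0,n+2}$.

(2) A genus-one curve with three marked points embeds, by the sum of these points, as a plane cubic
\[
xy(x+y)+a_1xy+a_2x+a_2'y+a_3=0
\]
with the marked points at infinity. The coordinates are unique up to a common scalar. This family is the miniversal deformation of the $D_4$ singularity. Its base is $\C^4/W(D_4)$, compatibly with gradings, and its discriminant is the image of the mirrors \cite{Brieskorn}. Hence the complement of $D_4$ is a finite \'etale cover of $\M_{1,3}$.

For later use, we record that each irreducible line of $D_4$ lies on three planes and contains exactly three point flats, all irreducible. The localization at an irreducible point is the braid arrangement of six lines. The restriction to a plane is the non-Fano arrangement of seven lines, with six triple and three double points.

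(3) By \cite{OrlikSolomon}, there is a graded isomorphism $\C^4/G_{32}\cong\C^4/S_5$ that identifies the discriminants. Hence the complement of $G_{32}$ is a finite \'etale cover of $[\M_{0,6}/S_5]$. The reflections have order three, so the meridians are cubes of half twists.
\end{example}

\section{The wonderful compactification as a moduli space}

From now on, $\A$ is a Teichm\"uller arrangement in $\PP^{n-1}=\PP(V)$ with $U=M_\Gamma$. We first show that the two natural compactifications of $U$ agree.

\begin{proposition}\label{prop:DM}
The arrangement $\A$ and all of its restrictions are irreducible, and the identity of $U$ extends to an isomorphism $Y\cong\Mbar_\Gamma$.
\end{proposition}

\begin{proof}
If $\A$ were reducible, $\C^*$ would act nontrivially on $U$, contradicting (M1).

Suppose that the restriction to a flat $F=\PP(W_1\oplus W_2)$ is reducible, so that every hyperplane of $\A$ contains $\PP(W_1)$ or $\PP(W_2)$. Choose a general point $[v]\in U$, and set
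\[
\Phi_i=\{w\in W_i \mid [v+w]\in U\}.
\]
This is a general fiber of the projection $U\to\PP(V/W_i)$. It is connected, so the image $N_i$ of $\pi_1(\Phi_i)$ is normal in $\Gamma$. Moreover $N_i\neq1$, since otherwise $\Phi_i$, a Zariski open subset of $W_i$, would embed in a bounded domain. By our assumption on the hyperplanes, $(w_1,w_2)\mapsto[v+w_1+w_2]$ maps $\Phi_1\times\Phi_2$ into $U$. Thus $N_1$ and $N_2$ commute, contradicting (M4).

By (M2), $\Mbar_\Gamma$ is the log canonical model of $U$. By (W2), a multiple of $K_Y+D$ defines a birational morphism $Y\to\Mbar_\Gamma$. Since $\A_F$ and $\A^F$ are irreducible for each irreducible flat $F$, adjunction and (W2) show that $K_Y+D$ is big on $D_F$. So the morphism contracts no divisor. Its target is $\Q$-factorial, and hence it is an isomorphism.
\end{proof}

This has three consequences that we will need.

\begin{lemma}\label{lem:genus}
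Either $g=0$ or $(g,p)=(1,3)$.
\end{lemma}

\begin{proof}
A finite surjection onto a normal variety is injective on rational cohomology. By (W3), $H^k(M)$ is therefore pure of weight $2k$. If $g\geq3$, then $\kappa_1$ is a nonzero class of weight two in $H^2(M)$, and if $g=2$ and $p\geq1$, then so is $\sum\psi_i$ \cite{AC}. Hence $g\leq1$.

The Hodge--Deligne polynomial of $M_{1,4}/S_4$ is $\mathsf L^4-\mathsf L^2$ \cite{Getzler}. So this variety has a class of weight four in odd degree, which excludes $(1,4)$. For $g=1$ and $p\geq5$, consider the stratum of one-nodal curves with a rational tail carrying $p-3$ points. By Proposition~\ref{prop:DM} and Abhyankar's lemma on a level cover, a component of its preimage in $Y$ is an open stratum $U_F\times U^F$. This stratum maps finitely onto $(M_{1,4}/S_4)\times(M_{0,p-2}/S_{p-2})$, which again contradicts (W3).
\end{proof}

\begin{lemma}\label{lem:unique}
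Let $\A_1$ and $\A_2$ have complements $T/\Gamma_1$ and $T/\Gamma_2$. Suppose that the same curves $\gamma$ correspond to hyperplanes of $\A_1$ and of $\A_2$, with the same ramification indices over $\Mbar$. Then $\A_1$ and $\A_2$ are projectively equivalent.
\end{lemma}

\begin{proof}
By (W3) and (M3), the two groups have the same generators. Proposition~\ref{prop:DM} then gives an isomorphism $Y_1\cong Y_2$ that matches the strict transforms of the hyperplanes. The induced birational self-map of $\PP^{n-1}$ is an isomorphism in codimension one, so it is linear.
\end{proof}

\begin{lemma}\label{lem:connected}
The graph on $\A$ in which two hyperplanes are adjacent if they are not transverse is connected.
\end{lemma}

\begin{proof}
Otherwise $\A=\A'\sqcup\A''$, with both parts nonempty and each member of $\A'$ transverse to each member of $\A''$. In a general affine plane, these cut out two curves that meet in $|\A'|\,|\A''|$ distinct points. By \cite{OkaSakamoto}, the fundamental group of the complement of their union is the product of the fundamental groups of the two complements. This product surjects onto $\Gamma$ by the Lefschetz theorem. Each factor contains a meridian, so it has nontrivial image. This contradicts (M4).
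\end{proof}

\section{Comparing the boundaries}

By Lemma~\ref{lem:genus}, we can compare $Y$ with one of two known varieties. Let $Z=\Mbar_{0,p}$ if $g=0$, and let $Z$ be the minimal wonderful compactification of $D_4$ if $g=1$. In both cases $Z=\Mbar_{\Gamma_0}$ for some $\Gamma_0$, and its boundary $B$ has simple normal crossings. Setting $Y'=\Mbar_{\Gamma\cap\Gamma_0}$, we obtain finite surjections
\[
Y\xleftarrow{\ q\ }Y'\xrightarrow{\ f\ }Z
\]
that are \'etale away from the boundary.

When $g=1$, the group $W(D_4)$ has five orbits on the components of $B$: one of planes, one of lines, and three of points. These correspond to the five boundary divisors of $\Mbar_{1,3}$. A general point of a plane gives an irreducible nodal cubic, so the planes are exactly the components of $B$ over $\delta_{\mathrm{irr}}$.

\subsection{Intersection numbers}

By Abhyankar's lemma, $q$ and $f$ are locally toric. In particular, they are bijective on local branches of the boundary and \'etale on open strata. Each boundary component $E$ of $Y'$ is normal, and distinct components with the same image under $q$, or under $f$, are disjoint.

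Let $\rho(E)$ be the ramification index of $f$ along $E$ divided by that of $q$. Equivalently, it is the ramification index of $Y\to\Mbar$ along $q(E)$ divided by that of $Z\to\Mbar$ along $f(E)$. Then
\begin{equation}\label{eq:pullback}
q^*(K_Y+D)=f^*(K_Z+B),\qquad \rho(E)\,q^*q(E)=f^*f(E)\ \text{ near } E.
\end{equation}

Given an irreducible curve $C\subset Y$ and a component $C'$ of $q^{-1}(C)$, put
\[
C^\sharp=f_*[C']/\deg(C'\to C).
\]
The projection formula turns \eqref{eq:pullback} into three rules.
\begin{itemize}
\item[(R1)] $(K_Y+D)\cdot C=(K_Z+B)\cdot C^\sharp$.
\item[(R2)] If $C'\subset E$, then $\rho(E)\,q(E)\cdot C=f(E)\cdot C^\sharp$.
\item[(R3)] Let $\mathcal D$ and $\mathcal B$ be sets of components of $D$ and $B$. Suppose that a component $E$ meeting $C'$ lies over $\mathcal D$ exactly when it lies over $\mathcal B$, and that $\rho(E)=\rho_F$ then depends only on $q(E)=D_F$. Then $\sum_{D_F\in\mathcal D}\rho_F\,D_F\cdot C=\sum_{B_i\in\mathcal B}B_i\cdot C^\sharp$.
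\end{itemize}

\subsection{Product structures}

Each component of $B$ is a product $Z_1\times Z_2$, where one factor may be a point. The next lemma says that this product structure agrees with the one in (W1).

\begin{lemma}\label{lem:match}
Let $q(E)=Y_F\times Y^F$ and $f(E)=Z_1\times Z_2$. After possibly exchanging $Z_1$ and $Z_2$, there is a finite surjection $X_1\times X_2\to E$ whose composition with $q$ is a product of finite maps $X_1\to Y_F$ and $X_2\to Y^F$, and whose composition with $f$ is a product of finite maps $X_i\to Z_i$.
\end{lemma}

\begin{proof}
The open stratum $E^\circ$ is a finite \'etale cover of both $U_F\times U^F$ and $Z_1^\circ\times Z_2^\circ$.

Suppose first that $Y_F$ and $Y^F$ both have positive dimension. If $g=1$, then $f(E)$ is not a plane of $D_4$. Indeed, the logarithmic Chern numbers of a plane are $(c_1^2,c_2)=(10,4)$, while a product of curves has $c_1^2=2c_2$. Thus, in either genus, each $Z_i^\circ$ is some $M_{0,k}$. Choose a connected finite \'etale cover $\Phi_1\times\Phi_2$ of $E^\circ$, where $\Phi_1$ covers $U_F$ and $\Phi_2$ covers $U^F$. The images of $\pi_1(\Phi_1)$ and $\pi_1(\Phi_2)$ in $\pi_1(Z_i^\circ)$ commute and generate a subgroup of finite index. One of them is trivial by (M4). Since bounded holomorphic functions on $\Phi_j$ are constant, the map to $Z_i^\circ$ factors through $\Phi_1$ or $\Phi_2$. The map to $Z_1^\circ\times Z_2^\circ$ is finite, so the two maps use different factors. We take $X_1$ and $X_2$ to be the normalizations of $Y_F$ and $Y^F$ in $\Phi_1$ and $\Phi_2$.

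If both products have a factor that is a point, there is nothing to prove. It remains to exclude the case where $F$ is a hyperplane or a point while $Z_1$ and $Z_2$ both have positive dimension.

In this case, each boundary divisor of $E$ lies over a divisor in exactly one $Z_i$; call $i$ its {\bf side}. We claim that the side depends only on the image of the divisor in $D_F$. For $g=1$, it is determined by whether the divisor lies over $\delta_{\mathrm{irr}}$. For $g=0$, the map $q$ is Galois with group contained in $S_p$, and $D_F=E/\Lambda$ for the stabilizer $\Lambda$ of $E$. Suppose that some element of $\Lambda$ exchanges the two sides of the node. Then the elements that do not exchange them define a connected double cover of $D_F$, \'etale over the open stratum. At a general point of a boundary divisor of $E$, exactly one side of the node is singular, so no exchanging element fixes that point. The double cover is therefore \'etale by purity. This is impossible because $D_F$ is simply connected, and the claim follows.

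Now $D_F$ is a blow-up of $\PP^{n-2}$. Let $h$ be the pullback of the hyperplane class. By (W3), we can write $h\sim A_1+A_2$, with $A_i$ supported on boundary divisors of side $i$. Choose a finite surjection $\Psi_1\times\Psi_2\to E$, where $\Psi_i$ is the normalization of $Z_i$ in a finite \'etale cover of $Z_i^\circ$. On this product, $A_i$ is pulled back from $\Psi_i$, where it agrees with the restriction of $h$ to a slice. Hence $A_1$ and $A_2$ are nef, and neither is big. Being nef with sum $h$, both have degree zero on every curve contracted by $D_F\to\PP^{n-2}$. So both are multiples of $h$. Since neither is big, both vanish, a contradiction.
\end{proof}

For an irreducible flat $F$ of codimension two, put $d_F=|\A_F|-2\geq1$. Apply (R1) and (R2) to a general curve $C=Y_F\times\{\mathrm{pt}\}$. By Lemma~\ref{lem:match}, $C^\sharp$ is a multiple of a curve $Z_1\times\{\mathrm{pt}\}\cong\Mbar_{0,4}$, and we obtain
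\begin{equation}\label{eq:codim2}
C^\sharp=d_F\,[Z_1\times\{\mathrm{pt}\}],\qquad \rho(E)=-f(E)\cdot C^\sharp .
\end{equation}

\subsection{The genus-one case}

\begin{proposition}\label{prop:genusone}
If $(g,p)=(1,3)$, then $\A$ is projectively equivalent to $D_4$.
\end{proposition}

\begin{proof}
Say that $E$ has plane, line, or point type according to the flat of $D_4$ that indexes $f(E)$. By Lemma~\ref{lem:match}, $E$ has line type exactly when it lies over a line of $\A$. It has plane type exactly when it lies over $\delta_{\mathrm{irr}}$. So the type depends only on $q(E)$.

Let $F$ be an irreducible line of $\A$. By Lemma~\ref{lem:match} and Example~\ref{ex:three}, the planes containing $F$ all have one of the two types ``plane'' and ``point,'' and the remaining components that meet $D_F$ all have the other. By Lemma~\ref{lem:connected}, all planes of $\A$ have the same type. If it were point type, the $j$-invariant would be a nonconstant rational function on $\PP^3$ without poles. So all planes have plane type. It follows that the $k$ point flats on $F$ are all irreducible and of point type.

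Let $E$ lie over $D_F$. The divisor $f(E)$ has degree $-1$ on $Z_1\times\{\mathrm{pt}\}$ and degree $1-3=-2$ on $\{\mathrm{pt}\}\times Z_2$. By \eqref{eq:codim2}, $\rho(E)=d_F$. The divisor $D_F$ has degree $1-k$ on $\{\mathrm{pt}\}\times Y^F$, so (R1) and (R2) give
\[
d_F(k-1)=2(k-2).
\]
Thus $d_F<2$, and $\rho(E)=d_F=1$.

Now let $H\in\A$, and let $E$ lie over $D_H$. By Lemma~\ref{lem:connected}, $H$ contains an irreducible line, and hence an irreducible point $G$ of point type. Let $C=D_H\cap D_G$, and choose $C'\subset E$. The curve $C$ is the strict transform of a line of $\A_G$. Suppose that this line has $b$ double points and $t$ points of higher multiplicity. The curve $f(C')$ is the strict transform of a line of the braid arrangement, which has one double point and two triple points. So $b\geq1$. By (R1), $C^\sharp=(b+t-2)[f(C')]$. Applying (R3) to the components of line type, and (R2) to $E$, we get
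\[
t=2(b+t-2),\qquad \rho(E)(t-1)=b+t-2.
\]
Since $b+t-2>0$ and $b\geq1$, this forces $b=1$, $t=2$, and $\rho(E)=1$.

Finally, every irreducible point of $\A$ lies on an irreducible line. Indeed, otherwise $U_G$ would be the complement of a generic line arrangement and would have abelian fundamental group, although it shares a finite cover with $M_{0,5}$ or with the non-Fano complement. So every irreducible point has point type, and the components of plane type are exactly those over planes of $\A$. Lemma~\ref{lem:unique} now applies.
\end{proof}

\section{The classification in genus zero}

Throughout this section $g=0$, so $p=n+2$. We write $\delta_I=\Mbar_{0,I\cup\{\bullet\}}\times\Mbar_{0,I^c\cup\{\bullet\}}$ for the boundary divisors of $Z=\Mbar_{0,p}$.

\subsection{Labels and widths}

Let $E$ lie over $D_F$, where $F=F(E)$ has codimension $c$. By Lemma~\ref{lem:match}, there is a unique set $I=I(E)$ such that $f(E)=\delta_I$ and the factor $\Mbar_{0,I\cup\{\bullet\}}$ is matched with $Y_F$. We call $I(E)$ the {\bf label} of $E$. It has $c+1$ elements.

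By (M3), the number $\rho(E)=\rho_F$ depends only on $F$. For a hyperplane $H$, the {\bf width} $e_H=2\rho_H$ is a positive integer, and the meridians of $H$ are $e_H$th powers of half twists.

\begin{lemma}\label{lem:labels}
Let $E$ be a boundary component of $Y'$.
\begin{enumerate}
\item If $E'$ meets $E$, then $F(E')\supsetneq F(E)$ if and only if $f(E')=\delta_J$ for some $J\subsetneq I(E)$.
\item Each two-element subset of $I(E)$ is the label of a component over a hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (W1) and Lemma~\ref{lem:match}. For (2), we may assume that $c\geq2$. By \eqref{eq:pullback} and (W1), the class $\psi_\bullet$ on $\Mbar_{0,I\cup\{\bullet\}}$ and the hyperplane class on $\PP^{c-1}$ have proportional pullbacks to $X_1$. For $i,j\in I$, we have $\psi_\bullet^{c-2}\cdot\delta_{ij}=1$. So a divisor of $X_1$ over $\delta_{ij}$ maps onto a divisor in $\PP^{c-1}$, which must be a hyperplane of $\A_F$.
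\end{proof}

If $F$ is irreducible of codimension two, then $\delta_I$ has degree $-1$ on $\Mbar_{0,I\cup\{\bullet\}}\times\{\mathrm{pt}\}$, a curve with three boundary points. Thus \eqref{eq:codim2} and (R3) give
\begin{equation}\label{eq:ranktwo}
\rho_F=d_F,\qquad \sum_{H\supset F}e_H=6d_F .
\end{equation}
In codimension three, the widths are much more constrained. By a {\bf multiple point} of a line arrangement, we mean a point on at least three lines.

\begin{lemma}\label{lem:rankthree}
Let $G$ be an irreducible flat of codimension three. The line arrangement $\A_G$ has the following properties.
\begin{enumerate}
\item Every line contains exactly $\rho_G+2$ intersection points.
\item Every width is at least $2$, and the average width is less than $4$.
\item If some line has width $2$, then all widths are even, and every double point lies on a line of width $2$.
\end{enumerate}
\end{lemma}

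\begin{proof}
Write $\rho=\rho_G$. Let $L$ be a line with $b$ double points and $t$ multiple points. Let $C\subset Y_G\times\{\mathrm{pt}\}$ be its strict transform, which has self-intersection $1-t$. Then $C'$ lies in two boundary components, with labels $\{i,j\}\subset I=\{i,j,k,l\}$. The curve $f(C')\cong\Mbar_{0,4}$ has degree $-1$ on $\delta_{ij}$ and on $\delta_I$, and its boundary points lie on $\delta_{ijk}$, $\delta_{ijl}$, and $\delta_{kl}$. By the sizes of the labels, the first two correspond to multiple points of $L$, and the third to double points. Rules (R1)--(R3) give
\begin{equation}\label{eq:line}
b+t-2=\rho,\qquad e_L(t-1)=2\rho,\qquad \sum_{P}d_P=2\rho,\qquad \sum_{L'}e_{L'}=2\rho,
\end{equation}
where $P$ runs over the multiple points on $L$, and $L'$ over the lines transverse to $L$.

The first equation is (1). The last shows that $b\geq1$, so $t-1\leq\rho$ and $e_L\geq2$. Sorting the lines by their intersection with $L$ and using \eqref{eq:ranktwo}, we find $3\rho+3$ lines of total width $12\rho$. This proves (2).

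For (3), if $\rho=1$, then all widths equal $2$ by \eqref{eq:line}. So assume that $\rho\geq2$. By \eqref{eq:line} and (2):
\begin{itemize}
\item a line of width $2$ is transverse to exactly one line, whose width is $2\rho$;
\item a line of width $2\rho$ has two multiple points, and it is transverse to exactly $\rho$ lines, all of width $2$.
\end{itemize}
Let $L$ have width $2$, let $L'$ be transverse to it, and let $P_1,P_2$ be the multiple points of $L'$. The $d_{P_i}+2$ lines through $P_i$ meet $L$ in distinct points, so $d_{P_i}\leq\rho$. Since $d_{P_1}+d_{P_2}=2\rho$, equality holds. Hence every intersection point on $L$ is joined to each $P_i$ by a line of $\A_G$.

The $\rho+1$ multiple points of $L$ satisfy $\sum d_P=2\rho$, so one of them has $d_P=1$. By \eqref{eq:ranktwo}, the three lines through it have width $2$. In particular, some line of width $2$ passes through $P_1$. It is transverse to a line $L''$ of width $2\rho$. The line $L''$ misses $P_1$ and is not transverse to $L'$, so it passes through $P_2$. By \eqref{eq:ranktwo}, the other $\rho$ lines through $P_2$ have total width $2\rho$, so each has width $2$. The same argument applies with $P_1$ and $P_2$ exchanged. Every line passes through $P_1$ or $P_2$ or is transverse to $L'$. So every width is $2$ or $2\rho$, and (3) follows.
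\end{proof}

\subsection{Counting hyperplanes}

For $H\in\A$, let $b_H$ be the number of hyperplanes transverse to $H$, and let $s_H$ be the sum of their widths. We now show that these numbers behave as they do for an $r$-braid arrangement.

\begin{proposition}\label{prop:count}
There is a positive rational number $d$ such that
\[
|\A|=n+\binom n2d,\qquad \sum_{H\in\A}e_H=n(n+1)d,
\]
and such that, for every $H\in\A$,
\[
s_H=(n-1)(n-2)d,\qquad b_H=n-2+\binom{n-1}{2}d-\frac{2(n-2)d}{e_H}.
\]
\end{proposition}

\begin{proof}
We first show that $|\A^H|$ does not depend on $H$. Let $F\subset H$ be an irreducible flat of codimension two. Sort the members of $\A^H$ other than $F$ by their intersection $G$ with $F$, which is nonempty because $n\geq4$. An irreducible $G$ contributes $\rho_G+1$ members, by Lemma~\ref{lem:rankthree}(1). A reducible $G$ lies on just one hyperplane not containing $F$, so it contributes one member. Thus $|\A^H|$ is the same for all $H\supset F$, and Lemma~\ref{lem:connected} gives the claim.

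On $\Mbar_{0,p}$, the log canonical class is
\[
\sum\Big(\frac{|I|\,|I^c|}{p-1}-1\Big)\delta_I,
\]
summed over the boundary divisors. The coefficient of $\delta_{ij}$ is $(p-3)/(p-1)$. Define $\sigma>0$ by $\sum e_H=2(n+1)\sigma$. Applying (R1) and (R3) to a general line in $\PP^{n-1}$ gives
\begin{equation}\label{eq:size}
|\A|=n+(n-1)\sigma .
\end{equation}

Let $t_H$ be the number of irreducible flats $F\subset H$ of codimension two, and let $m_H$ be the sum of their $d_F$. A general line in $H$ meets these flats and the hyperplanes transverse to $H$. On $\delta_{ij}\cong\Mbar_{0,n+1}$, each of these corresponds to a divisor on which two points collide. Hence (R1), (R3), and adjunction give
\[
b_H+t_H-(n-1)=\frac{n-2}{n}\Big(\frac{s_H}{2}+m_H\Big).
\]
Sorting the hyperplanes by their intersection with $H$, and using \eqref{eq:ranktwo}, we also have
\[
|\A|=1+b_H+t_H+m_H,\qquad 2(n+1)\sigma=s_H+6m_H-(t_H-1)e_H .
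\]
Since $b_H+t_H=|\A^H|$ is constant, we may define $u$ by
\[
b_H+t_H=n-1+(n-2)(\sigma-u).
\]
Solving the preceding equations yields $m_H=\sigma+(n-2)u$ and
\begin{equation}\label{eq:solved}
s_H=2(n-1)(\sigma-2u),\qquad (t_H-1)e_H=2\sigma+2(n-4)u .
\end{equation}

Transversality is symmetric, so $\sum_He_Hb_H=\sum_Hs_H$. After substituting \eqref{eq:size} and \eqref{eq:solved}, this reads
\[
(n+1)(n-2)\,\sigma\,(1+\sigma-u)=\big(n+(n-1)\sigma\big)\big(n\sigma-(n+2)u\big).
\]
The right side minus the left side equals $(2\sigma+n+2)(\sigma-nu)$. Therefore $\sigma=nu$, and the formulas hold with $d=2u$.
\end{proof}

\subsection{The marked point at infinity}

In Kapranov's model of $\Mbar_{0,n+2}$, one marked point plays a special role. The Hodge index theorem recovers such a point here.

\begin{proposition}\label{prop:infinity}
There is a marked point, denoted $\infty$, that belongs to no label.
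\end{proposition}

\begin{proof}
Let $\Pi\subset\PP^{n-1}$ be a general plane. Its strict transform in $Y$ meets only the divisors $D_F$ with $F$ of codimension at most two. The preimage $\widetilde\Sigma\subset Y'$ of this strict transform is a normal surface, irreducible by the Lefschetz theorem. Let $\widetilde\Sigma\to\Sigma\to\Pi$ be the Stein factorization, and let $h$ be the pullback to $\Sigma$ of the class of a line. We use Mumford's intersection pairing on $\Sigma$, scaled so that $h^2=1$.

Let $\Delta_{ij}$ be the pushforward to $\Sigma$ of $f^*\delta_{ij}|_{\widetilde\Sigma}$. These are effective divisors without common components, and their sum is the pullback of $\sum\frac12e_HH$. They can meet only in the following two ways.
\begin{itemize}
\item At a point over a double point of $\A\cap\Pi$, there are two branches, and their labels are disjoint.
\item At a point over a multiple point, the fiber of $\widetilde\Sigma\to\Sigma$ lies in a single component $E$, with some label $\{i,j,k\}$, and it maps onto $\Mbar_{0,\{i,j,k,\bullet\}}$. So exactly $\Delta_{ij}$, $\Delta_{jk}$, and $\Delta_{ik}$ pass through this point.
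\end{itemize}

Taking divisors of cross-ratios gives
\begin{equation}\label{eq:keel}
\Delta_{ij}+\Delta_{kl}\sim\Delta_{ik}+\Delta_{jl}.
\end{equation}
Hence $u_i=\frac12(\Delta_{ij}+\Delta_{ik}-\Delta_{jk})$ is independent of $j$ and $k$ as a numerical class, and $\Delta_{ij}\equiv u_i+u_j$. By Proposition~\ref{prop:count},
\begin{equation}\label{eq:total}
\sum_{i<j}\Delta_{ij}\equiv\binom{n+1}{2}d\,h,
\end{equation}
so $\sum u_i\equiv\frac12nd\,h$. Let $\Delta_{ij}^\perp$ be the sum of the $\Delta_{kl}$ with $\{k,l\}$ disjoint from $\{i,j\}$. Then
\[
\Delta_{ij}^\perp\equiv(n-1)\big(\tfrac12nd\,h-\Delta_{ij}\big).
\]
On the other hand, near a component of $\Delta_{ij}$ over $H$, the divisor $\Delta_{ij}^\perp$ is the pullback of $\sum\frac12e_{H'}H'$, summed over the $H'$ transverse to $H$. By the formula for $s_H$,
\[
\Delta_{ij}^\perp\cdot\Delta_{ij}=\tfrac12(n-1)(n-2)d\;(h\cdot\Delta_{ij}).
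\]
Comparing the last two equations, we find
\[
\Delta_{ij}^2=d\,(h\cdot\Delta_{ij}).
\]

The Hodge index theorem now has two consequences. First, every nonzero $\Delta_{ij}$ satisfies $h\cdot\Delta_{ij}\geq d$. There are $\binom{n+2}{2}$ pairs, so some $\Delta_{ij}$ is zero by \eqref{eq:total}. Second, any two nonzero $\Delta_{ij}$ have positive intersection number, so they meet. By the description above, if $\Delta_{ij}$ and $\Delta_{jk}$ are nonzero, then so is $\Delta_{ik}$.

The graph with an edge $ij$ for each nonzero $\Delta_{ij}$ is thus a disjoint union of at least two complete graphs. Choose a connected component containing an edge $ij$. If two vertices $k,l$ lay outside it, then \eqref{eq:keel} would give $\Delta_{ij}+\Delta_{kl}\sim0$, which is impossible. So exactly one vertex $\infty$ lies outside it. This vertex is in no label of a component over a hyperplane, and hence in no label at all by Lemma~\ref{lem:labels}(2).
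\end{proof}

The proof shows that exactly $\binom{n+1}{2}$ of the $\Delta_{ij}$ are nonzero. By \eqref{eq:total}, it follows that
\begin{equation}\label{eq:degree}
h\cdot\Delta_{ij}=d\qquad\text{for all distinct } i,j\neq\infty .
\end{equation}

\begin{lemma}\label{lem:common}
Any two hyperplanes of $\A$ contain a common irreducible flat of codimension three.
\end{lemma}

\begin{proof}
If $H$ and $H'$ are transverse, choose components $E$ and $E'$ over them that meet. Let $X$ be a component of $E\cap E'$, and let $J=I(E)\cup I(E')$. Otherwise, let $X$ be a component over $D_{H\cap H'}$, and let $J$ be a four-element set that contains $I(X)$ but not $\infty$. In both cases, $f(X)$ is a closed stratum that meets $\delta_J$. So $X$ meets a component $E''$ over $\delta_J$. Since $\infty\in J^c$, Proposition~\ref{prop:infinity} gives $I(E'')=J$. Thus $F(E'')$ has codimension three, and it lies in $H\cap H'$ by Lemma~\ref{lem:labels}(1).
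\end{proof}

\subsection{Proof of the classification}

\begin{proposition}\label{prop:genuszero}
If $g=0$, then $\A$ is projectively equivalent to $G_{32}$ or to some $\A^r_n$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:rankthree} and~\ref{lem:common}, every width is at least $2$.

Suppose first that some width equals $2$. By the same two lemmas, all widths are even. Every $\A_G$ as in Lemma~\ref{lem:rankthree} then contains a line of width $2$, because its average width is less than $4$. It follows that, of any two transverse hyperplanes, at least one has width $2$.

Since the widths are even, $\Gamma$ is generated by pure mapping classes. Hence $Y'=Y$, and each hyperplane has a single label. Number the marked points $0,1,\dots,n,\infty$, place the last at infinity, and let $z_0=0,z_1,\dots,z_n$ be the positions of the others, up to a common scalar. The divisor of $(z_i-z_j)/(z_k-z_l)$ on $\PP^{n-1}$ is $\Theta_{ij}-\Theta_{kl}$, where
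\[
\Theta_{ij}=\sum_{H\text{ with label }\{i,j\}}\frac{e_H}{2}\,H .
\]
Each $\Theta_{ij}$ has degree $d$ by \eqref{eq:degree}. We may therefore take the $z_i$ to be forms of degree $d$ such that $z_i-z_j$ has divisor $\Theta_{ij}$.

We claim that, after renumbering, $z_j-z_0=x_j^d$ for linear forms $x_1,\dots,x_n$. This is clear if $d=1$, so let $d\geq2$. Call a pair $\{i,j\}$ {\bf heavy} if $\Theta_{ij}$ is not reduced. By Proposition~\ref{prop:count},
\[
\sum_{H\in\A}\Big(\frac{e_H}{2}-1\Big)=n(d-1).
\]
Each pair contributes at most $d-1$ to this sum, with equality exactly when $\Theta_{ij}$ is supported on one hyperplane. So there are at least $n\geq4$ heavy pairs. Hyperplanes with disjoint labels are transverse, by Lemma~\ref{lem:labels}(1), so any two heavy pairs intersect. Four or more pairwise intersecting pairs have a common element, which we number $0$. The heavy pairs are thus exactly the $n$ pairs $\{0,j\}$, and each contributes $d-1$. This proves the claim.

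The hyperplanes of $\A$ are therefore the linear factors of the forms $x_j$ and $x_i^d-x_j^d$. Since $\A$ is irreducible, the $x_j$ are linearly independent. So $\A$ is projectively equivalent to $\A^d_n$.

Suppose instead that every width is at least $3$. By Proposition~\ref{prop:count}, the average width is less than $2(n+1)/(n-1)$, so $n=4$. For each $H$, the inequality $s_H\geq3b_H$ becomes
\[
6d\geq3\Big(2+3d-\frac{4d}{e_H}\Big),\qquad\text{that is,}\qquad e_H\leq\frac{4d}{d+2}<4 .
\]
So every width equals $3$. By Proposition~\ref{prop:infinity}, the curves that correspond to hyperplanes are exactly those that surround two punctures other than $\infty$. After conjugating $\Gamma$ in $\Mod$, we may assume that $\infty$ is a prescribed puncture. By Lemma~\ref{lem:unique}, there is at most one such arrangement up to projective equivalence. By Example~\ref{ex:three}(3), it is $G_{32}$.
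\end{proof}

Lemma~\ref{lem:genus} and Propositions~\ref{prop:genusone} and~\ref{prop:genuszero} show that every Teichm\"uller arrangement is on the list. Example~\ref{ex:three} gives the converse, and Proposition~\ref{prop:DM} identifies the compactifications. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:coarse}]
Let $U\cong T_{g,p}/\Gamma$, where $\Gamma$ has finite index but may have torsion. The weight argument in Lemma~\ref{lem:genus} applies to the finite map $U\to M$, and it excludes $g\geq2$ and $(g,p)=(1,4)$. So either $g=0$ and $p\geq7$, or $g=1$ and $p\geq5$.

Suppose that $\Gamma$ does not act freely. Since $U$ is smooth, the Chevalley--Shephard--Todd theorem provides an element of prime order whose fixed locus in $T_{g,p}$ is a divisor. This locus is the Teichm\"uller space of the quotient curve, marked at the branch points and at the images of the punctures. If $g=0$, its dimension is at most $p/2-1<p-4$. If $g=1$, its dimension is at most $p/2+1<p-1$. In neither case is it a divisor. Thus $\Gamma$ acts freely, and Theorem~\ref{thm:main} applies.
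\end{proof}

\end{document}
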